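\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Quark Pair Production Rates \& The Wr\'oblewski Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
The Wr\'oblewski parameter compares the creation of strange and light quark
pairs, and has been estimated on the lattice as the ratio of quark number
susceptibilities, $\chi_s/\chi_u$. We show that a ratio of production rates
carries a further factor, a ratio of relaxation times. We obtain this factor in
weakly coupled QCD by deriving the pair production rate to full leading order
for any quark mass. For quenched QCD in equilibrium, the resulting Wr\'oblewski
parameter lies strictly below $\chi_s/\chi_u$ for every nonzero strange quark
mass, and its first mass correction is larger by a factor of order
$1/[g^2\ln(1/g)]$. At leading logarithm the two ratios move in opposite
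directions when a baryon chemical potential is turned on.
}
\maketitle

\section{Introduction}
\label{intro}

Strangeness was proposed as a signal of quark-gluon plasma on the strength of a
rate: gluons make $s\bar s$ pairs quickly, whereas hadrons must cross much
higher thresholds \cite{RM}. This rate was computed from Born cross sections
\cite{RM,MSM}, which diverge logarithmically as the quark mass $m$ goes to zero.
At high temperature $T$ the strange quark mass is no larger than the thermal
masses, of order $gT$, and the Born approximation fails. Thermal masses were
therefore inserted by hand as cut-offs, and a decay of thermal gluons was added
\cite{BLM,AS,Bilic}. Altherr and Seibert \cite{AS}, whose work is closest to
ours, used $m^2+2g^2T^2/9$ as a stand-in for a resummed calculation of gluon
fusion. Their decay term depends on the unknown magnetic mass. A method of
resummation was proposed in \cite{PTP}, before multiple scattering was known to
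contribute at leading order. The full set of leading order processes was
identified by Arnold, Moore and Yaffe \cite{AMY}, whose kinetic theory has been
solved numerically for chemical equilibration \cite{KM}. It assumes $m\ll gT$,
however, and so does not distinguish strange quarks from light ones. We know of
no complete leading order rate that does.

That distinction is what the Wr\'oblewski parameter \cite{Wr} measures. In terms
of the numbers of newly created pairs it is
\begin{equation}
\lambda_s=\frac{2\langle s\bar s\rangle}{\langle u\bar u+d\bar d\rangle}~.
\end{equation}
Gavai and Gupta \cite{GG} connected it with lattice QCD. They related production
to the imaginary part of a susceptibility, and argued from a relaxation time
approximation that
\begin{equation}
\lambda_s=\frac{2\chi_s}{\chi_u+\chi_d}~.
\label{gg}
\end{equation}
Their quenched result near the transition temperature $T_c$ agreed with heavy
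ion data. The right hand side has since been computed with dynamical quarks
\cite{GG2}, and in the continuum with physical masses: the tables of \cite{Hot}
give about 0.48 at 155 MeV. Its link to the number of strange quarks is still
supplied by models \cite{Lys}. Does it give the ratio of production rates, and
if not, what does? We answer both questions below at weak coupling, where the
real and imaginary parts can be calculated separately. The same calculation
gives the dependence on baryon density, which was left open in \cite{GG}.

\section{$\lambda_s$ from Pair Production Rates}

Let $R_f$ be the number of $f\bar f$ pairs created per unit time and volume. The
gluons are thermal, with Bose distribution $n(p)$, and $\alpha=g^2/4\pi$. The
flavour $f$ has quark and antiquark distributions $F$ and $\bar F$. It is either
in equilibrium, or absent ($F=\bar F=0$), as in a plasma which starts from
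gluons. With $N$ light dynamical flavours in equilibrium at zero chemical
potential, the Debye mass and the asymptotic gluon mass are given by
$m_D^2=2m_g^2=g^2T^2(1+N/6)$. The quenched theory has $N=0$. We set $m_u=m_d=0$.

The net number of a flavour is conserved, so its response at zero wave vector
has no imaginary part. Pair creation shows up instead in the number of quarks
\emph{plus} antiquarks with momenta of order $T$ (see \cite{BL} for heavy
quarks). Couple a source $\epsilon$ to this number, and write the deviation of
each distribution $F$ from equilibrium as $F(1\pm F)\phi$. The linearised
Boltzmann equation is $\partial_t\phi=-{\cal L}(\phi-\epsilon\,e/T)$, where $e=1$
for the flavour $f$ and $e=0$ for all other particles. The operator ${\cal L}$
is symmetric and non-negative in the scalar product with weight $F(1\pm F)$. If
$T\,d\nu(\gamma)$ is its spectral measure in the state $e$, the response is
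\begin{equation}
\chi_f(\omega)=\int d\nu\,\frac{\gamma}{\gamma-i\omega}~,
\end{equation}
with
\begin{equation}
\int d\nu=\chi_f~,\qquad \int\gamma\,d\nu=\frac{4R_f}{T}~.
\end{equation}
The first moment relation says that $(e,e)=T\chi_f$ at leading order. The second
holds because $(e,{\cal L}e)$ is the sum, over reversible reactions, of the
equilibrium rate times the squared change in the number, which is 4 for pair
creation. Hence $\omega\,{\rm Im}\,\chi_f(\omega)\to4R_f/T$ at frequencies well
above the relaxation rates, which is the limit used in \cite{GG}. The ratio of
the imaginary parts is thus
\begin{equation}
\lambda_s=\frac{R_s}{R_u}=\frac{\chi_s}{\chi_u}\,\frac{\tau_u}{\tau_s}~,
\qquad \tau_f=\frac{T\chi_f}{4R_f}~.
\label{lam}
\end{equation}
We use $\lambda_s$ in this sense from now on. Eq. (\ref{gg}) requires
$\tau_s=\tau_u$, which the existence of a relaxation time for each flavour does
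not imply.

Our result for the rate is
\begin{equation}
R_f=R_B(m_*)+R_C~,\qquad m_*^2=m^2+m_\infty^2~.
\label{main}
\end{equation}
Here $R_B(m_*)$ is the Born rate for $gg\to f\bar f$ and $q\bar q\to f\bar f$,
with all Bose and Pauli factors \cite{MSM}, evaluated at the mass $m_*$. The
collinear term $R_C$ is given in eq. (\ref{rc}), and
\begin{equation}
m_\infty^2=\frac{2g^2}{3\pi^2}\int_0^\infty dp\,p\,(2n+F+\bar F)
\end{equation}
is the asymptotic thermal mass squared. It equals $g^2T^2/3$ in equilibrium at
zero chemical potential, and $2g^2T^2/9$ for an absent flavour. Eq. (\ref{main})
holds uniformly for bounded $m/T$, with a relative error of order $g$ up to
logarithms.

We start from the power counting of \cite{AMY}. At leading order it leaves two
kinds of process: tree level $2\leftrightarrow2$ scattering, with the hard
thermal loop self-energy kept on soft exchanged lines, and collinear
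$1\leftrightarrow2$ splitting, with any number of soft scatterings. A mass
$m\lesssim gT$ does not alter this counting, since it enters the soft and
collinear denominators at the same order as the thermal masses. A larger mass
makes these denominators larger.

Consider first $m\ll T$. The only $2\to2$ contribution which is sensitive to
the scale $gT$ comes from $gg\to f\bar f$ with a soft exchanged quark of momentum
$Q$. One gluon turns into a quark along the null vector $v=(1,\hat v)$, and the
other into an antiquark along $v'$. The integrals over the two hard energies
factorise, and give
\begin{equation}
I=\int_0^\infty\! dp\,p\,n(1-F)~,\quad \bar I=\int_0^\infty\! dp\,p\,n(1-\bar F)~.
\end{equation}
With the coefficient
\begin{equation}
A=\frac{16\alpha^2}{3\pi^3}\,I\bar I~,
\label{A}
\end{equation}
the contribution of $-Q^2<\Lambda^2$, where $m_*\ll\Lambda\ll T$, is
\begin{align}
R_{\rm soft}=\pi A\int&\frac{d^4Q}{(2\pi)^4}\,\frac{d\Omega}{4\pi}\,
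\frac{d\Omega'}{4\pi}\,(2\pi)^2\delta(v\cdot Q)\,\delta(v'\cdot Q)\nonumber\\
&\times{\rm Tr}\,[\slashed v\,S_R\,\slashed v'S_A]~.
\label{soft}
\end{align}
The retarded and advanced propagators are $S=(\slashed L-m)^{-1}$, with
\cite{HTL}
\begin{equation}
L=Q-\Sigma~,\qquad \Sigma^\mu=\frac{m_\infty^2}{2}\int\frac{d\Omega'}{4\pi}\,
\frac{v'^\mu}{v'\cdot Q\pm i0}~.
\label{htl}
\end{equation}
Take $\hat v$ along the $z$ axis. The first delta function sets $q^0=q_z$, so that
$Q^2=-q_\perp^2$. Without $\Sigma$, the trace is $4v\cdot v'/(q_\perp^2+m^2)$, and
the $q_z$ integral cancels the factor $v\cdot v'$. The soft part of the Born rate
is therefore $A\int_0^{\Lambda^2}dq_\perp^2/(q_\perp^2+m^2)$.

With $\Sigma$, the $v'$ integral in eq. (\ref{soft}) is
$2i(\slashed\Sigma_R-\slashed\Sigma_A)/m_\infty^2$. Since
$S_R(\slashed\Sigma_R-\slashed\Sigma_A)S_A=S_R-S_A$,
\begin{equation}
R_{\rm soft}=\frac{A}{2m_\infty^2}\int_0^{\Lambda^2}\!dq_\perp^2
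\int\frac{dq_z}{2\pi}\;i\,{\rm Tr}\,[\slashed v(S_R-S_A)]~.
\label{soft2}
\end{equation}
For $m=0$ the $q_z$ integral is known from light cone sum rules \cite{sum}. The
same contour method works for a massive quark, provided
${\rm Tr}\,[\slashed vS_R]=4v\cdot L/(L^2-m^2)$ has no pole in the upper half
plane. To see that it has none, note that eq. (\ref{htl}) gives
\begin{equation}
{\rm Im}\,L={\rm Im}\,q_z\left[v+\frac{m_\infty^2}{2}\int\frac{d\Omega'}{4\pi}\,
\frac{v\cdot v'}{|v'\cdot Q|^2}\,v'\right].
\end{equation}
This is a positive combination of distinct future null vectors, and hence is
timelike. If $L^2=m^2$, then ${\rm Re}\,L$ is orthogonal to ${\rm Im}\,L$, so it is
spacelike or zero. But then $L^2=({\rm Re}\,L)^2-({\rm Im}\,L)^2<0$, a
contradiction. The argument also covers real $q_z$, where the Landau cut keeps
${\rm Im}\,L$ timelike.

Only the large semicircle now contributes. On it, $\Sigma=O(q_z^{-1}\ln q_z)$ and
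$v\cdot L=-v\cdot\Sigma\to-m_\infty^2/2q_z$. Moreover, $Q\cdot\Sigma=m_\infty^2/2$
identically, so $L^2\to-q_\perp^2-m_\infty^2$. Thus
${\rm Tr}\,[\slashed vS_R]\to2m_\infty^2/[q_z(q_\perp^2+m_*^2)]$. The advanced term
is the complex conjugate, and we find
\begin{equation}
\int\frac{dq_z}{2\pi}\;i\,{\rm Tr}\,[\slashed v(S_R-S_A)]
=\frac{2m_\infty^2}{q_\perp^2+m_*^2}~.
\label{rule}
\end{equation}
Eq. (\ref{soft2}) then equals the soft part of the Born rate with $m$ replaced by
$m_*$. For $-Q^2>\Lambda^2$, neither mass matters. The whole $2\to2$ rate is
therefore $R_B(m_*)$. For $m\sim T$ this remains true, because the self-energy
and the shift of the mass are then both corrections of order $g^2$. In particular,
the prescription of \cite{AS} for gluon fusion is exact at leading order,
including the constant under the logarithm. For $m\ll T$,
\begin{equation}
R_B=A\left[\ln(T^2/m_*^2)+c_B\right],
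\label{rb}
\end{equation}
where $c_B$ is independent of $m$. At zero chemical potential,
$A=\pi\alpha^2T^4/12$ in equilibrium and $A=4\pi\alpha^2T^4/27$ for an absent
flavour.

For an absent flavour, $c_B$ follows in closed form. The cross sections
\cite{Com} at $s\gg m_*^2$ are
\begin{equation}
\sigma_{gg}=\frac{\pi\alpha^2}{3s}\left[\ln\frac{s}{m_*^2}-\frac74\right],
\qquad \sigma_{q\bar q}=\frac{8\pi\alpha^2}{27s}~.
\end{equation}
They are to be multiplied by the flux factor $s/2pk$ and the degeneracies 128 and
$36N$, and integrated over the incoming momenta $p$ and $k$. The angular average
of $\ln s$ is $\ln4pk-1$. The average of $\ln(p/T)$ with weight $p\,n(p)$ is
$1-\gamma_E+\zeta'(2)/\zeta(2)$. This reproduces the above value of $A$, which
checks the normalisation of eq. (\ref{soft}), and yields
\begin{align}
c_B&=2\ln2-\frac34-2\gamma_E+\frac{2\zeta'(2)}{\zeta(2)}+\frac{N}{16}\nonumber\\
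&=-1.658+N/16~.
\label{cb}
\end{align}

We turn to the collinear term. A gluon of energy $k$ splits into a pair with
energy fractions $x$ and $\bar x=1-x$ at the rate
\begin{equation}
\frac{d\Gamma}{dx}=\frac{\alpha}{x\bar xk}\,{\rm Im}
\left[P\,\nabla_1\!\cdot\!\nabla_2+m^2\right]G({\bf b}_1,{\bf b}_2)\Big|_{{\bf b}_i=0},
\label{split}
\end{equation}
where $P=x^2+\bar x^2$ and, in the transverse plane,
\begin{equation}
G=[-\nabla^2+M^2-ikV(b)]^{-1},\quad M^2=m_*^2-x\bar x\,m_g^2~.
\end{equation}
This is the splitting rate of \cite{Z} for a massive quark (eq. (2.16) of
\cite{Att}) in a static medium, with the thermal masses and the scattering kernel
of \cite{AMY,AGZ}. The helicity flip term contains $m$ and not $m_*$, since the
thermal mass conserves chirality. The potential is
\begin{equation}
V(b)=4x\bar x\,\alpha T\sum_z c_z\,D(z\,m_Db)~,
\end{equation}
with $(z,c_z)=(x,\frac32)$, $(\bar x,\frac32)$, $(1,-\frac16)$, and
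\begin{align}
D(\rho)&=\frac12\int_0^\infty dq^2\,\frac{1-J_0(q\rho)}{q^2(q^2+1)}\nonumber\\
&=\frac12\int_0^\infty\frac{d\eta}{\eta}\,h(\eta)\,h(\rho^2/4\eta)~,
\label{D}
\end{align}
where $h(\eta)=1-e^{-\eta}$. As in the massless case, the infrared divergent
damping rates cancel in $V$, and no magnetic mass appears. We take $N\le4$, so
that $M^2\ge M_0^2\equiv m_*^2-m_g^2/4>0$.

Write $G$ as an integral over a proper time $t$ and use the Feynman--Kac formula.
At the origin the heat kernel is $\langle e^{ik\Phi}\rangle_2/4\pi t$. Here $\Phi$
is the integral of $V$ along a Brownian loop of duration $t$, and
$\langle\ \rangle_d$ averages over loops in $d$ dimensions. The gradients select
the $p$ wave, whose radial equation is that of the $s$ wave in four dimensions,
and give $\langle e^{ik\Phi}\rangle_4/4\pi t^2$. Summing over the 16 gluon states
and integrating over $k$, we obtain
\begin{align}
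R_C=\frac{2\alpha}{\pi^3}\int_0^1\frac{dx}{x\bar x}&\int_0^\infty\frac{dt}{t}\,
e^{-M^2t}\nonumber\\
&\times\left[\frac Pt\,\langle W(\Phi)\rangle_4+m^2\langle W(\Phi)\rangle_2\right],
\label{rc}
\end{align}
\begin{equation}
W(\Phi)=\int_0^\infty\! dk\,k\,n(k)[1-F(xk)][1-\bar F(\bar xk)]\sin k\Phi~.
\end{equation}

The advantage of this form is that the thermal average removes the
oscillations. At zero chemical potential, which we assume until eq. (\ref{mu}),
the function multiplying $\sin k\Phi$ is $k/(e^{k/T}-1)$ for an absent flavour. In
equilibrium it is
\[
\frac{k}{8\sinh(k/2T)\cosh(xk/2T)\cosh(\bar xk/2T)}~.
\]
Both decrease with $k$, so their sine transforms are positive. Using also
$\sin k\Phi\le k\Phi$, we have for $\Phi>0$
\begin{equation}
0<W(\Phi)\le\kappa T^3\Phi~.
\label{W}
\end{equation}
For an absent flavour $\kappa=2\zeta(3)$. In equilibrium the weight is largest at
$x=1/2$, where an expansion in $e^{-k/2T}$ gives
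$\kappa=\frac72\zeta(3)-4\ln2=1.4346$.

We need two properties of the potential,
\begin{equation}
0\le bV'(b)\le2V(b)~.
\label{V}
\end{equation}
The symmetry $\eta\to\rho^2/4\eta$ in eq. (\ref{D}) shows that $\rho D'$ and
$2D-\rho D'$ are integrals of $h(\rho^2/4\eta)\,d\eta/\eta$ with the positive
weights $\eta e^{-\eta}$ and $1-(1+\eta)e^{-\eta}$, respectively. Since
$h(z^2\eta)\ge z^2h(\eta)$ for $z\le1$, we have
$\sum_zc_z\,h(z^2\eta)\ge(\frac32P-\frac16)h(\eta)>0$. Eq. (\ref{V}) follows, as
does $\Phi>0$.

Eq. (\ref{W}) bounds $R_C$ by the single scattering rate, which is elementary
(compare \cite{AGZ}). At time $yt$ the loop has a Gaussian distribution. With
$\bar y=1-y$ and $w=q^2t\,y\bar y$, the averages of $1-J_0(qb)$ are $1-e^{-w}$ for
$d=2$ and $1-(1-w)e^{-w}$ for $d=4$. Integrate over $t$, remove the logarithm in the
$d=4$ term by a partial integration in $y$, and integrate over $q$. This gives
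\begin{align}
R_C\le\frac{4\kappa\alpha^2T^4}{\pi^3}\int_0^1\!dx\,dy&
\left[P\Big(\frac1{2y\bar y}-1\Big)+\frac{m^2}{M^2}\right]\nonumber\\
&\times\sum_zc_z\,j\Big(\frac{z^2y\bar y\,m_D^2}{M^2}\Big),
\label{bh}
\end{align}
where $j(a)=a\ln a/(a-1)$. For $m\gg gT$ this falls as $(m_D^2/m^2)\ln(m/m_D)$.
The collinear approximation fails at $m^2\sim gT^2$, but $R_C$ is by then within the
stated error of eq. (\ref{main}).

Write $R_C=R_0+m^2H$ for the two terms of eq. (\ref{rc}). The bound applies to each
separately. Dropping the negative $c_z$, and using $j(a)\le\sqrt a$ and
$\int_0^1dx\,M^{-3}=1/(M_0^2m_*)$, we find
\begin{equation}
R_0\le\frac{3\kappa\alpha^2T^4}{2\pi^2}\,\frac{m_D}{M_0}~,\qquad
H\le\frac{3\kappa\alpha^2T^4}{4\pi^2}\,\frac{m_D}{M_0^2m_*}~.
\label{H}
\end{equation}
Both $R_0$ and $H$ are positive and decrease with $m$, because $W>0$.

The helicity flip term $m^2H$ can make $R_C$ grow with the mass. We now show that
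in quenched QCD this never overcomes the fall of $R_B$. Let
$Y_d=\int(dt/t)\,e^{-M^2t}\langle W\rangle_d$. Differentiating eq. (\ref{rc}) and
dropping one negative term,
\begin{equation}
\frac{dR_C}{dm^2}\le\frac{2\alpha}{\pi^3}\int_0^1\frac{dx}{x\bar x}\,(Y_2-PY_4)~.
\label{der}
\end{equation}
Take a four dimensional loop $\beta_4(y)$ of unit duration, and let $\beta_2$ be
its first two components. By Brownian scaling,
\begin{equation}
\Phi_d(t)=t\int_0^1dy\,V\big(\sqrt t\,|\beta_d(y)|\big)~.
\end{equation}
For each loop, eq. (\ref{V}) gives $\Phi_4(t)\ge\Phi_2(t)$ and
$1\le d\ln\Phi_d/d\ln t\le2$. The inverse functions thus obey
$t_4(\Phi)\le t_2(\Phi)$. Changing the variable from $t$ to $\Phi$,
\begin{align}
Y_4&\ge\frac12\Big\langle\int\frac{d\Phi}{\Phi}\,W e^{-M^2t_4(\Phi)}\Big\rangle
\nonumber\\
&\ge\frac12\Big\langle\int\frac{d\Phi}{\Phi}\,W e^{-M^2t_2(\Phi)}\Big\rangle
\ge\frac{Y_2}{2}~.
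\end{align}
As $P\ge1/2$, the right hand side of eq. (\ref{der}) is at most $3H/4$.

For a valence quark in equilibrium with a gluon plasma, eq. (\ref{H}) gives
\begin{equation}
\frac{3H}{4}\,\frac{m_*^2}{A}\le\frac{27\kappa}{4\pi^3}\,
\frac{m_Dm_*}{m_*^2-m_g^2/4}~.
\end{equation}
This is largest at $m=0$, where the last factor is $24/(5\sqrt3)$ and the product
is $0.866<7/8$. Together with eq. (\ref{rb}), it implies $dR/dm^2<-A/8m_*^2$.
Integrating, we obtain for $0<m_s\ll T$
\begin{equation}
1-\lambda_s>\frac{\ln(1+3m_s^2/g^2T^2)}{8\,[\ln(1/g^2)+O(1)]}~.
\label{ineq}
\end{equation}

This has to be compared with the susceptibilities. At leading order $\chi_f$ is
proportional to $\int d^3p\,{\rm sech}^2(E/2T)$, which is convex in $m^2$. Its
tangent at $m=0$ gives
\begin{equation}
1-\frac{\chi_s}{\chi_u}\le\frac{3m_s^2}{2\pi^2T^2}~.
\label{chi}
\end{equation}
For $m_s^2\le gT^2$, the right hand side of eq. (\ref{ineq}) exceeds that of eq.
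(\ref{chi}) by a factor at least of order $1/g$. For $m_s\ll gT$ the factor is of
order $1/[g^2\ln(1/g)]$. For $gT^2\le m_s^2\le T^2$, eqs. (\ref{rb}) and (\ref{H})
give $\lambda_s\le\frac12+o(1)$, while $\chi_s/\chi_u>0.84$. For larger but bounded
$m_s/T$, $\lambda_s$ vanishes as $1/\ln(1/g)$ and $\chi_s/\chi_u$ does not. Hence,
for bounded $m_s/T$ and small enough $g$,
\begin{equation}
\lambda_s<\frac{\chi_s}{\chi_u}\qquad\mbox{for every }m_s>0~.
\label{less}
\end{equation}
The gap need not be small. If $m_s=g^rT$ with $0<r<1$, then $\lambda_s\to r$ as
$g\to0$, whereas $\chi_s/\chi_u\to1$.

With dynamical quarks, or for absent flavours, we can use the simpler estimate
$R_C(m)-R_C(0)\le m^2H$. Since $\ln(m_*^2/m_\infty^2)\ge2m^2/(m_*^2+m_\infty^2)$,
\begin{equation}
\frac{m^2H}{A\ln(m_*^2/m_\infty^2)}\le\frac{3\kappa\alpha^2T^4}{8\pi^2A}\,
\frac{m_D(m_*^2+m_\infty^2)}{M_0^2m_*}~.
\end{equation}
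The right hand side decreases with $m$. At $m=gT/2$ it is below 0.78 in equilibrium
with $N\le3$, and below 0.58 for absent flavours with $N=0$. So eq. (\ref{less})
holds in these cases too, at least for $m_s\ge gT/2$.

For the first quarks made in a gluon plasma, eqs. (\ref{main}), (\ref{rb}) and
(\ref{cb}) combine, when $m_s\ll T$, into
\begin{equation}
\lambda_s=1-\frac{\ln(1+9m_s^2/2g^2T^2)+c(0)-c(m_s)}{\ln(0.857/g^2)+c(0)}~.
\label{glue}
\end{equation}
Here $c(m)=R_C/A$ is given by eq. (\ref{rc}) and depends only on $m/gT$. It
satisfies $0<c(0)<2.6$ and vanishes for $m\gg gT$.

Finally, let the light quarks have a chemical potential $\mu=\hat\mu T$, with
$\mu_s=0$ and $m_s\lesssim gT$. At leading logarithm $\lambda_s$ is the ratio of the
coefficients (\ref{A}). The identity $n(1-F)=(n+F)/(1+e^{\hat\mu})$ gives
$I=T^2[\pi^2/6-{\rm Li}_2(-e^{\hat\mu})]/(1+e^{\hat\mu})$, and $\bar I$ follows from
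$\hat\mu\to-\hat\mu$. Therefore
\begin{align}
\lambda_s&=\frac{(\pi^4/16)\cosh^2(\hat\mu/2)}
{[\frac{\pi^2}{6}-{\rm Li}_2(-e^{\hat\mu})]
 [\frac{\pi^2}{6}-{\rm Li}_2(-e^{-\hat\mu})]}\nonumber\\
&=1+\Big(\frac14-\frac2{\pi^2}+\frac{16\ln^22}{\pi^4}\Big)\hat\mu^2+O(\hat\mu^4)~.
\label{mu}
\end{align}
The coefficient of $\hat\mu^2$ is $+0.126$: Pauli blocking slows the creation of
light pairs. In contrast, $\chi_s/\chi_u=1/(1+3\hat\mu^2/\pi^2)$ has the
coefficient $-0.304$. Eq. (\ref{gg}) thus gives the wrong sign for the density
dependence of the ratio of rates.

These results have limits, of which we put the most serious first.

\begin{itemize}

\item They are weak coupling results, resting on the power counting of
\cite{AMY}. They give no new value of $\lambda_s$ at $T_c$, where
$\tau_u/\tau_s$ remains unknown. The logarithm in the denominator of eq.
(\ref{glue}) changes sign near $g=1$, so that formula should not be used at the
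couplings of present experiments.

\item We have computed rates, whereas the measured $\lambda_s$ integrates over the
history of the fireball. If all flavours saturate, it is set by equilibrium
abundances. For these $\chi_s/\chi_u$ may remain a useful guide, although not
for the reason given in \cite{GG}.

\item We have bounded the collinear term (\ref{rc}) but have not evaluated it
numerically, nor have we evaluated the equilibrium constant $c_B$. None of the
inequalities needs these values. For $m_s<gT/2$, eq. (\ref{less}) has been shown
only for quenched QCD in equilibrium.

\end{itemize}

\section{Summary}

As a ratio of production rates, the Wr\'oblewski parameter is $\chi_s/\chi_u$
multiplied by a ratio of relaxation times. Eqs. (\ref{main}) and (\ref{rc}) fix
that ratio at leading order for any strange quark mass, without a relaxation time
approximation. A sum rule for the massive soft quark propagator reduces the
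$2\to2$ rate to the Born rate at a shifted mass. The collinear rate is an average
of a positive function over Brownian loops, which allows its mass dependence to be
bounded. In weakly coupled quenched QCD, the susceptibility ratio then
overestimates $\lambda_s$ for every nonzero strange quark mass. At leading
logarithm it also has the opposite dependence on baryon density. Extending the
calculation of the relaxation times towards $T_c$ is the main open problem.

\begin{thebibliography}{99}

\bibitem{RM} J. Rafelski and B. M\"uller, Phys. Rev. Lett. {\bf 48}, 1066 (1982).

\bibitem{MSM} T. Matsui, B. Svetitsky and L. McLerran, Phys. Rev. D {\bf 34},
783 (1986).

\bibitem{BLM} T. S. Bir\'o, P. L\'evai and B. M\"uller, Phys. Rev. D {\bf 42},
3078 (1990); T. S. Bir\'o et al., Phys. Rev. C {\bf 48}, 1275 (1993).

\bibitem{AS} T. Altherr and D. Seibert, Phys. Lett. B {\bf 313}, 149 (1993);
Phys. Rev. C {\bf 49}, 1684 (1994), nucl-th/9311028.

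\bibitem{Bilic} N. Bili\'c, J. Cleymans, I. Dadi\'c and D. Hislop, Phys. Rev. C
{\bf 52}, 401 (1995).

\bibitem{PTP} \emph{Strangeness production in the quark gluon plasma using
thermal resummed Green functions}, Prog. Theor. Phys. Suppl. {\bf 120}, 195
(1995).

\bibitem{AMY} P. Arnold, G. D. Moore and L. G. Yaffe, JHEP {\bf 06}, 030 (2002);
JHEP {\bf 01}, 030 (2003), hep-ph/0209353.

\bibitem{KM} A. Kurkela and A. Mazeliauskas, arXiv:1811.03068; X. Du and
S. Schlichting, arXiv:2012.09079.

\bibitem{Wr} A. Wr\'oblewski, Acta Phys. Polon. B {\bf 16}, 379 (1985).

\bibitem{GG} R. V. Gavai and S. Gupta, Phys. Rev. D {\bf 65}, 094515 (2002);
hep-ph/0502198.

\bibitem{GG2} R. V. Gavai and S. Gupta, Phys. Rev. D {\bf 73}, 014004 (2006),
hep-lat/0510044.

\bibitem{Hot} D. Bollweg et al. (HotQCD), arXiv:2107.10011, Tables II and IV,
with $\chi_u=\chi_2^B+2\chi_{11}^{BQ}+\chi_2^Q$.

\bibitem{Lys} A. Lysenko, M. I. Gorenstein, M. Gazdzicki, R. Poberezhniuk and
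V. Vovchenko, arXiv:2611.22986.

\bibitem{BL} D. B\"odeker and M. Laine, JHEP {\bf 07}, 130 (2012).

\bibitem{HTL} H. A. Weldon, Phys. Rev. D {\bf 26}, 2789 (1982); E. Petitgirard,
Z. Phys. C {\bf 54}, 673 (1992).

\bibitem{sum} D. Besak and D. B\"odeker, JCAP {\bf 03}, 029 (2012); J. Ghiglieri
et al., JHEP {\bf 05}, 010 (2013), arXiv:1302.5970. The light cone method is due
to S. Caron-Huot, Phys. Rev. D {\bf 79}, 065039 (2009).

\bibitem{Com} B. L. Combridge, Nucl. Phys. B {\bf 151}, 429 (1979).

\bibitem{Z} B. G. Zakharov, JETP Lett. {\bf 63}, 952 (1996).

\bibitem{Att} M. Attems et al., arXiv:2203.11241.

\bibitem{AGZ} P. Aurenche, F. Gelis and H. Zaraket, JHEP {\bf 05}, 043 (2002).

\end{thebibliography}

\end{document}
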